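\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,dsfont}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fp}{F_{\rm prob}}
\newcommand{\Fd}{F_{\rm det}}

\begin{document}
\title{Exact no-signaling bounds for the replication of quantum gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With $N$ calls to an unknown gate one can imitate $M>N$ parallel uses of it, and no-signaling limits how well. A tight no-signaling bound is known for the probabilistic replication of phase gates. Here we lift each of these two restrictions in turn. For the deterministic replication of phase gates we derive a strictly stronger bound in closed form, and a circuit that attains it. For a completely unknown gate in dimension $d$ we determine the optimal probabilistic fidelity for all $d$, $N$ and $M$. As a consequence, for large $d$, gaining $k=M-N$ extra uses with vanishing error takes $d^2+2d\sqrt{k}$ calls to leading order. A deterministic parallel circuit reaches this threshold, and neither adaptivity, indefinite causal order nor postselection can lower it.
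\end{abstract}
\maketitle

\section{Introduction}

Unknown quantum states cannot be copied. A perfect copier would reveal which measurement was made on the distant half of an entangled pair, and so would carry messages faster than light. The same reasoning limits imperfect copiers~\cite{Gisin98}. Combined with the quantum description of states and measurements, it even forces all dynamics to be linear and completely positive~\cite{Simon01}.

Gates are easier to copy than states. Whereas super-replication of states requires postselection~\cite{CYY13}, $N$ calls to a gate can deterministically imitate $M$ parallel uses, with process fidelity close to one, for $M$ almost as large as $N^2$. This holds for phase gates~\cite{DSS15} and for arbitrary gates of a fixed dimension~\cite{CYH15,CY16}. Sekatski, Skotiniotis and D\"ur~\cite{SSD15} showed that no-signaling fixes the optimal probabilistic fidelity for qubit phase gates,
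\begin{equation}\label{old}
\Fp^{\rm ph}=\frac1{2^M}\sum_{r=0}^{N}\binom{M}{\lfloor\frac{M-N}{2}\rfloor+r}.
\end{equation}
They asked how determinism could be built into such an argument, and whether it would give a tighter bound.

Since then, exact results have remained scarce. The optimal deterministic $1\to2$ gate cloner was already known~\cite{CDP08}. So was a reduction of the deterministic problem to a finite optimization, which Bisio \emph{et al.}~\cite{Bisio14} solved for qubit gates with one call and small $M$. Reference~\cite{Sekatski25} gives general bounds and a semidefinite program. Most recently, Adhikari, Quintino and Studzi\'nski~\cite{AQS26} solved the one-call problem for arbitrary qubit gates, and found its asymptotics in higher dimension. For many calls, the converse bounds of Refs.~\cite{CYH15,CY16,AQS26} rest on one-parameter families of gates and do not grow with $d$. To our knowledge neither the optimal fidelity nor the cost of replication as a function of $d$ has been determined, although the latter question is settled for states~\cite{Werner98,Mixed26}.

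In this work we obtain
\begin{itemize}
\item The tight no-signaling bound on the deterministic replication of phase gates, Eq.~\eqref{phasebound}. It lies strictly below Eq.~\eqref{old} for all $M>N\geq1$.
\item The optimal probabilistic fidelity for replicating an arbitrary unitary, for all $d$, $N$ and $M$, Eqs.~\eqref{main} and~\eqref{word}.
\item The threshold $N=d^2+2d\sqrt k$ for gaining $k$ extra uses in large dimension, Eq.~\eqref{threshold}. It is the same for deterministic and probabilistic strategies.
\end{itemize}

The first result answers the question of Ref.~\cite{SSD15}. It also corrects the conclusion drawn there that postselection does not help for large $M$: a constant gap remains at the scale $M\sim N^2$. The second result is the non-abelian counterpart of Eq.~\eqref{old}. The third shows that a single extra use of an unknown gate already costs about $d^2$ calls, and that beyond this point $N$ calls yield about $(N-d^2)^2/4d^2$ extra uses.

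\section{No-signaling conditions}
\label{sec:ns}

We begin with the task and the constraints on it. Bob may call an unknown gate $U$ on $\mathbb C^d$ a total of $N\geq1$ times. He has no access to its inverse or to a controlled version. His target is $W_U=U^{\otimes M}$, with $M=N+k$ and $k\geq 1$, acting on a space $\mathcal H$ of dimension $D=d^M$.

To test Bob's device we apply it to one half of a maximally entangled state $\ket{\Phi^+}\in\mathcal H\otimes\mathcal H$, whose other half belongs to a distant party, Charlie. Let $\rho_U$ be the output, normalized so that $\tr\rho_U$ is the probability that Bob declares success. With $\ket{\Phi_U}=(W_U\otimes\id)\ket{\Phi^+}$, the mean process fidelity is
\begin{equation}\label{fid}
F=\frac{\int dU\,\bra{\Phi_U}\rho_U\ket{\Phi_U}}{\int dU\,\tr\rho_U},
\end{equation}
where $dU$ is the Haar measure on the family of gates. A strategy is \emph{deterministic} if it never declares failure. We write $\Fd$ and $\Fp$ for the optimal values on $U(d)$, and add the superscript ``ph'' for the phase gates $U_\theta=\mathrm{diag}(1,e^{i\theta})$. The worst-case fidelity never exceeds $F$, and the performance we prove for our protocols is the same for every gate. All results therefore hold for the worst case over $U$ as well.

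The first constraint is that of Ref.~\cite{SSD15}. A third party, Alice, remotely prepares $N$ copies of the Choi state of $U_{\theta+2\pi j/L}$, where $L=N+1$ and $j$ is uniformly random. She is free to choose $\theta$, since the average of these states does not depend on it~\cite{HJW93}. Bob turns the states into gates by teleportation, which succeeds with a probability independent of the gate. If he is not to learn $\theta$, then
\begin{equation}\label{ns1}
\frac1L\sum_{j=0}^{N}\rho_{\theta+2\pi j/L}=\bar\rho\qquad\text{for all }\theta .
\end{equation}

Determinism enters as a second no-signaling constraint, from Bob to Charlie. If no run is discarded, Bob's device cannot change Charlie's state, so that
\begin{equation}\label{ns2}
\tr_{\rm Bob}\rho_\theta=\id/D .
\end{equation}
For phase gates we use only Eqs.~\eqref{ns1} and~\eqref{ns2}. Apart from these, $\rho_\theta$ may be any measurable family of states, and Bob's processing need not be quantum.

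For arbitrary gates we let Alice use every possible remote preparation. Bob's processing of the $N$ Choi states is then linear and completely positive~\cite{Simon01,SSD15}. Consequently
\begin{equation}\label{kraus}
\rho_U=\sum_j (K_j(U)\otimes\id)\ket{\Phi^+}\bra{\Phi^+}(K_j(U)\otimes\id)^\dagger ,
\end{equation}
where the entries of each $K_j(U)$ are homogeneous polynomials of degree $N$ in the entries of $U$. This is the only property we use. It holds for every quantum strategy with $N$ calls, including adaptive, postselected and causally indefinite ones, because their Kraus operators are linear in each call.

\section{Deterministic replication of phase gates}
\label{sec:phase}

We first derive the bound that follows from Eqs.~\eqref{ns1} and~\eqref{ns2}, and then construct a circuit that attains it.

Let $\Pi_n$ project on the $M$-bit strings of Hamming weight $n$. Put $p_n=2^{-M}\binom Mn$, with $p_n=0$ outside $0\leq n\leq M$. The vectors $\ket{e_n}=p_n^{-1/2}(\Pi_n\otimes\id)\ket{\Phi^+}$ are orthonormal. We split the target according to the weight modulo $L$,
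\begin{equation}
\ket{\Phi_\theta}=\sum_{r=0}^N\ket{\phi^r_\theta},\qquad
\ket{\phi^r_\theta}=\sum_{n\equiv r}\sqrt{p_n}\,e^{in\theta}\ket{e_n}.
\end{equation}
Since $\rho_\theta\geq0$, the expression $(\int\frac{d\theta}{2\pi}\bra{\xi_\theta}\rho_\theta\ket{\xi_\theta})^{1/2}$ is a seminorm on vector-valued functions $\xi$. Its triangle inequality gives
\begin{equation}\label{triangle}
\sqrt F\leq\sum_{r=0}^N\Big(\int\frac{d\theta}{2\pi}\bra{\phi^r_\theta}\rho_\theta\ket{\phi^r_\theta}\Big)^{1/2}.
\end{equation}
A shift of $\theta$ by $2\pi/L$ changes $\ket{\phi^r_\theta}$ only by a global phase. By Eq.~\eqref{ns1} we may therefore replace $\rho_\theta$ by $\bar\rho$ in each integral, which then equals $\sum_{n\equiv r}p_n\bra{e_n}\bar\rho\ket{e_n}$. Next, $\ket{e_n}\bra{e_n}\leq\id\otimes\Pi_n$, so Eq.~\eqref{ns2} implies $\bra{e_n}\bar\rho\ket{e_n}\leq p_n$. We arrive at
\begin{equation}\label{phasebound}
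\Fd^{\rm ph}\leq\Big(\sum_{r=0}^N\sqrt{Z_r}\Big)^2,\quad
Z_r=\frac1{4^M}\!\!\sum_{n\equiv r\,({\rm mod}\,L)}\!\binom Mn^{2}.
\end{equation}

We now show that Eq.~\eqref{phasebound} is an equality. Bob can implement $U_\theta^{\otimes M}$, up to a global phase, on any window of weights $s\leq n\leq s+N$~\cite{DSS15}. He writes $n-s$ in unary on $N$ auxiliary qubits, applies the gate to each, and uncomputes. What remains is to find the best measurement for selecting a window. For all integers $n$ and $s$ define
\begin{equation}
v_n=\frac{p_n^2}{Z_{n\bmod L}},\quad S_s=\sum_{j\geq0}v_{s-jL},\quad \omega_s=S_s-S_{s-1}.
\end{equation}
Telescoping gives
\begin{equation}\label{tele}
\sum_s\omega_s=1,\qquad\sum_{s=n-N}^{n}\omega_s=v_n .
\end{equation}
The $\omega_s$ are non-negative. Indeed, after clearing denominators, $S_s\geq S_{s-1}$ reads
\begin{equation}
\sum_{i\leq0<j}\big(p_{s+iL}^2\,p_{s+jL-1}^2-p_{s+iL-1}^2\,p_{s+jL}^2\big)\geq0 ,
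\end{equation}
and each term is non-negative because $p_n/p_{n-1}=(M-n+1)/n$ decreases with $n$. Equation~\eqref{tele} then also shows that $\omega_s=0$ unless the whole window lies in $[0,M]$.

Bob performs the measurement with Kraus operators
\begin{equation}
A_s=\sum_{n=s}^{s+N}\sqrt{\omega_s/v_n}\;\Pi_n,\qquad 0\leq s\leq M-N,
\end{equation}
which satisfy $\sum_sA_s^2=\id$ by Eq.~\eqref{tele}. He then implements the gate on window $s$. Each window contains every residue exactly once, so $\tr A_s/D=\sqrt{\omega_s}\sum_r\sqrt{Z_r}$. The fidelity $\sum_s(\tr A_s/D)^2$ thus equals the right-hand side of Eq.~\eqref{phasebound}, for every $\theta$.

For $1\to2$ replication we find $(3+2\sqrt2)/8$, and for $1\to3$ we find $5/8$. Equation~\eqref{old} gives $3/4$ in both cases. We compare the two bounds in general in Sec.~\ref{sec:gap}.

\section{Replication of arbitrary unitaries}
\label{sec:univ}

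We now let $U$ range over $U(d)$. We bound the fidelity by a maximum over auxiliary representations, find the best one, and then give a protocol.

The irreducible representations $R_\lambda$ of $U(d)$ are labeled by integers $\lambda_1\geq\dots\geq\lambda_d$. They act on spaces $V_\lambda$ of dimension $d_\lambda$, and we write $|\lambda|=\sum_i\lambda_i$. By the Peter--Weyl theorem, the functions $\sqrt{d_\lambda}R_\lambda(U)_{ab}$ form an orthonormal basis of $L^2(U(d))$. The subspaces belonging to different $\lambda$ are irreducible and inequivalent under the translations $U\mapsto AUB$. By Schur--Weyl duality, $U^{\otimes N}$ contains exactly the $\lambda$ with $|\lambda|=N$ and $\lambda_d\geq0$. Their matrix elements span the homogeneous polynomials of degree $N$.

\subsection{Upper bound}

For a label $\kappa$ with $|\kappa|=-k$, let $P_\kappa$ project $V_\kappa\otimes\mathcal H$ onto the irreducible components of $R_\kappa\otimes W$ that have $\lambda_d\geq0$. These components occupy a fraction
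\begin{equation}
c_\kappa=\frac{\tr P_\kappa}{d_\kappa D}
\end{equation}
of the space. We show that $\Fp\leq\sup_\kappa c_\kappa$.

Equip matrix-valued functions with the inner product $\langle X,X'\rangle=\int dU\tr(X^\dagger X')/D$. Let $\mathcal Q$ project each entry orthogonally onto the homogeneous polynomials of degree $N$. Take one Kraus operator $K=\mathcal QK$ from Eq.~\eqref{kraus}, and put $f(U)=\tr[W_U^\dagger K(U)]/D$. This operator contributes $\|f\|^2=\int dU|f|^2$ to the numerator of Eq.~\eqref{fid}, and $\|K\|^2$ to the denominator. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\|f\|^2=\langle fW,K\rangle\leq\|\mathcal Q(fW)\|\,\|K\| .
\end{equation}

The quadratic form $f\mapsto\|\mathcal Q(fW)\|^2$ is invariant under translations of $f$, because $\mathcal Q$ commutes with translations and $W_{AUB}=W_AW_UW_B$. By Schur's lemma it equals $\sum_\kappa c'_\kappa\|f_\kappa\|^2$ for some constants $c'_\kappa$, where the $f_\kappa$ are the Peter--Weyl components of $f$. Only $|\kappa|=-k$ occurs, since $f(e^{i\varphi}U)=e^{-ik\varphi}f(U)$.

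To find $c'_\kappa$ we sum the form over the $d_\kappa^2$ basis functions $\sqrt{d_\kappa}R_\kappa(U)_{ab}$. As $\mathcal Q(R_\kappa\otimes W)=P_\kappa(R_\kappa\otimes W)$, the sum is $d_\kappa\tr P_\kappa/D$. Hence $c'_\kappa=c_\kappa$, and Eq.~\eqref{cs} gives $\|f\|^2\leq\|K\|^2\sup_\kappa c_\kappa$. Adding up the Kraus operators yields
\begin{equation}\label{sup}
\Fp\leq\sup_{|\kappa|=-k}c_\kappa .
\end{equation}

\subsection{The optimal representation}

There are infinitely many $\kappa$ in Eq.~\eqref{sup}. The best is always the one whose entries are as equal as possible, as we now prove. The argument is a monotonicity property of the kind that Bufetov and Gorin established for the removal of boxes from Young diagrams~\cite{BG15}.

Let $\epsilon_i$ be the $i$th unit vector. The product $V_\lambda\otimes\mathbb C^d$ contains each valid label $\lambda+\epsilon_i$ once. Consider the random walk that moves from $\lambda$ to $\lambda+\epsilon_i$ with probability
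\begin{equation}\label{walk}
\pi_i(\lambda)=\frac{d_{\lambda+\epsilon_i}}{d\,d_\lambda}=\frac1d\prod_{j\neq i}\Big(1+\frac1{l_i-l_j}\Big),
\end{equation}
where $l_i=\lambda_i-i$ and we have used Weyl's dimension formula. All factors are non-negative, and the product vanishes if $\lambda+\epsilon_i$ is not a valid label. A path of $M$ steps from $\kappa$ to $\lambda$ has probability $d_\lambda/(d_\kappa D)$. The number of such paths is the multiplicity of $\lambda$ in $V_\kappa\otimes\mathcal H$. Therefore $c_\kappa$ is the probability that the walk started at $\kappa$ has $\lambda_d\geq0$ after $M$ steps.

For $|\lambda|=|\mu|$, write $\lambda\succeq\mu$ if $\sum_{i\leq r}\lambda_i\geq\sum_{i\leq r}\mu_i$ for all $r$. Comparable labels are joined by a chain of valid labels in which neighbors are related by
\begin{equation}\label{move}
\lambda=\mu+\epsilon_a-\epsilon_b,\qquad a<b,
\end{equation}
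see Ref.~\cite[Sec.~I.1]{Macdonald}. We couple one step of the walks from such a pair so that the order is preserved.

Take $i<a$ or $i>b$, and set $y=l_i-l_a$ and $z=l_i-l_b$, so that $y<z$. Only the factors $j=a,b$ in Eq.~\eqref{walk} differ between $\mu$ and $\lambda$. Their product is
\begin{equation}
1+\frac{y+z+1}{yz}.
\end{equation}
Passing from $\mu$ to $\lambda$ replaces $(y,z)$ by $(y-1,z+1)$. This leaves $y+z$ unchanged and lowers $yz$, which stays positive. The numerator is positive for $i<a$ and negative for $i>b$. Hence $\pi_i(\lambda)\geq\pi_i(\mu)$ for $i<a$, and $\pi_i(\lambda)\leq\pi_i(\mu)$ for $i>b$. The cumulative probabilities $\sigma_r=\sum_{i\leq r}\pi_i$ thus obey
\begin{equation}\label{cum}
\sigma_r(\lambda)\geq\sigma_r(\mu)\quad\text{for }r<a\text{ and for }r\geq b.
\end{equation}

Now draw a single uniform $u\in(0,1]$, and let each walk raise the first entry $r$ with $\sigma_r\geq u$. Its $r$th partial sum then grows exactly when $u\leq\sigma_r$. For $r<a$ and $r\geq b$ the two partial sums start equal, and by Eq.~\eqref{cum} that of $\lambda$ grows whenever that of $\mu$ does. For $a\leq r<b$ the sum for $\lambda$ starts one unit ahead and cannot be overtaken. The order is preserved.

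It follows that averaging over one step maps functions that are non-increasing in the order $\succeq$ to functions with the same property. The indicator of $\lambda_d\geq0$ is non-increasing, since $\lambda\succeq\mu$ implies $\lambda_d\leq\mu_d$. After $M$ steps we conclude that $c_\kappa$ is non-increasing too. It is therefore largest at the least label with $|\kappa|=-k$, which is
\begin{equation}\label{kstar}
\kappa_*=(\underbrace{1-m,\dots,1-m}_{md-k},-m,\dots,-m),\quad m=\lceil k/d\rceil .
\end{equation}
This is the antisymmetric representation $\Lambda^{md-k}\mathbb C^d$ multiplied by $(\det U)^{-m}$.

\subsection{Attaining the bound}

Fix $\kappa=\kappa_*$ and $P=P_\kappa$. Let $Y=\tr_{V_\kappa}P/d_\kappa$. This operator commutes with every $W_U$, and satisfies $0\leq Y\leq\id$ and $\tr Y/D=c_\kappa$.

Every representation in the range of $P$ occurs in $U^{\otimes N}$. Hence there is a fixed isometry $J$, from this range into $N$ qudits and a memory, with $(U^{\otimes N}\otimes\id)J=J(R_\kappa(U)\otimes W_U)$. With $N$ parallel calls Bob can thus implement $R_\kappa(U)\otimes W_U$ exactly on the range of $P$.

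Bob prepares a maximally entangled state $\ket\Omega$ of $V_\kappa$ and a copy of it. On his input he applies
\begin{equation}\label{encode}
\ket\psi\mapsto P\big(\ket\Omega\otimes X\ket\psi\big),
\end{equation}
where $P$ acts trivially on the copy. The image has squared norm $\bra\psi XYX\ket\psi$ for Hermitian $X$. For $X=\id$ the map is a valid filter, and for $X=Y^{-1/2}$ it is an isometry on the support of $Y$. Bob then applies $R_\kappa(U)\otimes W_U$ and discards both auxiliary systems.

The resulting operation has Kraus operators $W_U\bra aP\ket bX/\sqrt{d_\kappa}$, with $a,b$ running over a basis of $V_\kappa$. For both choices of $X$, Schur's lemma gives $\tr_{\mathcal H}[P(\id\otimes X)]=\tr(YX)\,\id$. Therefore
\begin{equation}
\bra{\Phi_U}\rho_U\ket{\Phi_U}=\big(\tr(YX)/D\big)^2 .
\end{equation}

For $X=\id$ this overlap is $c_\kappa^2$ and the success probability is $c_\kappa$, so Eq.~\eqref{sup} is attained. We have proved that, for all $d$, $N$ and $M$,
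\begin{equation}\label{main}
\Fp=\frac{1}{\binom{d}{md-k}\,d^M}\sum_{\lambda:\ \lambda_d\geq m}n_\lambda\,d_\lambda ,
\end{equation}
where $n_\lambda$ is the multiplicity of $\lambda$ in $\Lambda^{md-k}\mathbb C^d\otimes(\mathbb C^d)^{\otimes M}$.

For $X=Y^{-1/2}$ the protocol becomes deterministic once Bob outputs a fixed state on the kernel of $Y$. Since $\sqrt Y\geq Y$,
\begin{equation}\label{sandwich}
\Fp^2\leq\big(\tr\sqrt Y/D\big)^2\leq\Fd\leq\Fp .
\end{equation}

The circuits belong to the family introduced in Ref.~\cite{Bisio14}. When $d$ divides $k$ they reduce to a projection onto a subspace, as in Ref.~\cite{CYH15}. A similar balanced choice of representation serves as an ansatz for complex conjugation in Ref.~\cite{AQS26}. What is new here is the proof that no probabilistic strategy does better.

Equation~\eqref{main} is also the optimal fidelity for probabilistic $N\to M$ cloning of an unknown maximally entangled state of two qudits, a task studied for qubits in Refs.~\cite{CY14,CYH15}. Any such cloner has the form~\eqref{kraus}, and teleportation turns our protocol into one.

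\section{The cost of replication}
\label{sec:cost}

We now use Eq.~\eqref{main} to find how many calls buy $k$ extra uses. We first restate it as a probability for random words, and then treat $k\leq d$ and general $k$ in turn.

\subsection{Random words}

Let $w$ be a uniformly random word of length $M$ in the letters $1,\dots,d$. Let $C$ be an independent, uniformly random, strictly decreasing word of length $md-k$. We use three standard facts about the Robinson--Schensted correspondence~\cite{Fulton,Greene74}.

(i) The probability that $w$ has shape $\alpha$ is the fraction of $\mathcal H$ occupied by the representation $\alpha$. Given $\alpha$, the tableau of $w$ is uniform among the $d_\alpha$ semistandard tableaux of that shape.

(ii) Concatenation maps the pairs made of a word $C$ and a tableau of shape $\alpha$ bijectively onto the tableaux whose shapes occur in $\Lambda^{md-k}\mathbb C^d\otimes V_\alpha$ (Pieri's rule).

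(iii) The total length of the first $m$ columns of the shape of a word is the largest total length of $m$ disjoint, strictly decreasing subsequences (Greene's theorem).

On the component $\alpha$ of $\mathcal H$, the operator $Y$ is a scalar $y_\alpha$, namely the fraction of $V_{\kappa_*}\otimes V_\alpha$ with $\lambda_d\geq0$. By (i) and (ii), $y_\alpha$ is the probability, given $\alpha$, that row $d$ of the shape of $Cw$ has length at least $m$. Call a subsequence $d,d-1,\dots,1$ a \emph{countdown}. By (iii),
\begin{align}
y_\alpha&=\Pr[Cw\text{ has }m\text{ disjoint countdowns}\,|\,\alpha],\label{yalpha}\\
\Fp&=\Pr[Cw\text{ has }m\text{ disjoint countdowns}].\label{word}
\end{align}

\subsection{Few extra uses}

For $k\leq d$ we have $m=1$, and $C$ omits a uniformly random set of $k$ letters. If $j$ is the largest omitted letter, then $Cw$ has a countdown exactly when $j,\dots,1$ is a subsequence of $w$.

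Read $w$ from right to left, searching in turn for $1,2,\dots,d,1,2,\dots$, and let $B$ be the number of hits. Each letter is a hit with probability $1/d$, whatever came before, so $B$ is binomial with parameters $M$ and $1/d$. A countdown exists if and only if no omitted letter exceeds $B$. Thus
\begin{equation}\label{few}
\Fp=\E\,g(B),\qquad g(B)=\binom{\min(B,d)}{k}\Big/\binom dk .
\end{equation}
Moreover $y_\alpha=\E[g(B)|\alpha]$ by Eq.~\eqref{yalpha}. Concavity of the square root and Eq.~\eqref{sandwich} give
\begin{equation}\label{fewdet}
\Fd\geq\big(\E\sqrt{g(B)}\big)^2 .
\end{equation}

As a check, $1\to2$ replication has $\Fp=2/d^2$, just above the deterministic optimum $(d+\sqrt{d^2-1})/d^3$ of Ref.~\cite{CDP08}. For $N=1$, fixed $M$ and large $d$, Eq.~\eqref{few} gives $M!\,d^{2-2M}$ to leading order, which matches the deterministic value in Ref.~\cite{AQS26}.

Now fix $k$ and let $d\to\infty$ with $N/d^2\to\nu$. Then $B/d\to\nu$ in probability, so Eqs.~\eqref{few} and~\eqref{fewdet} have the same limit:
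\begin{equation}\label{fixedk}
\lim\Fd=\lim\Fp=\min(1,\nu)^k .
\end{equation}

\subsection{Many extra uses}

For general $k$, let $h_m(M)$ be the probability that $w$ alone has $m$ disjoint countdowns. It is non-decreasing in $M$. A countdown that meets $C$ must take its letter $d$ from $C$, so among disjoint countdowns at most one does. Hence
\begin{equation}\label{hm}
h_m(M)\leq\Fp\leq h_{m-1}(M).
\end{equation}

To estimate $h_m$ we use the known link between random words and queues in series~\cite{OConnell03}. Let each letter arrive according to an independent Poisson process of unit rate. Disjoint countdowns can always be rearranged so that the $i$th one uses the $i$th earliest of the chosen occurrences of each letter. The earliest time $T_{i,j}$ at which countdown $i$ can collect its $j$th letter is then the first arrival of that letter after both $T_{i-1,j}$ and $T_{i,j-1}$. As the processes are memoryless,
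\begin{equation}
T_{i,j}=\max(T_{i-1,j},T_{i,j-1})+\eta_{i,j},
\end{equation}
with $T_{0,j}=T_{i,0}=0$ and independent exponential variables $\eta_{i,j}$ of unit mean.

Johansson~\cite[Prop.~1.4]{Johansson00} proved that $T_{m,d}$ is distributed as $\|G\|^2$. Here $G$ is a $d\times m$ matrix of independent standard complex Gaussians, and $\|G\|$ is its largest singular value. The number $\tilde M$ of letters that arrive by time $M/d$ is Poisson with mean $M$, so
\begin{equation}\label{wishart}
\E\,h_m(\tilde M)=\Pr\big[\|G\|\leq\sqrt{M/d}\,\big].
\end{equation}
The integer $M$ is a median of $\tilde M$~\cite{Choi94}. Monotonicity of $h_m$ therefore gives
\begin{equation}\label{depois}
\begin{split}
h_m(M)&\leq2\Pr\big[\|G\|\leq\sqrt{M/d}\,\big],\\
1-h_m(M)&\leq2\Pr\big[\|G\|>\sqrt{M/d}\,\big].
\end{split}
\end{equation}

For all $d,m\geq1$ and $u\geq0$ we have
\begin{equation}\label{tails}
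\begin{split}
\Pr\big[\|G\|>\sqrt d+\sqrt m+u\big]&\leq e^{-u^2},\\
\Pr\big[\|G\|\leq\sqrt d+\sqrt m-5-u\big]&\leq e^{-u^2}.
\end{split}
\end{equation}
The first line is a standard bound~\cite[Ch.~6]{AS17}. The second follows from Gaussian concentration, $\Pr[\|G\|\leq\E\|G\|-u]\leq e^{-u^2}$, once we bound the mean from below.

To do so, put $a=\min(d,m)$ and $b=\max(d,m)$. The singular values of $G$ are distributed as those of a bidiagonal matrix with independent entries, with $\xi_b,\dots,\xi_{b-a+1}$ on the diagonal and $\xi'_{a-1},\dots,\xi'_1$ below it~\cite{DE02}. Here $\xi_n$ and $\xi'_n$ are square roots of Gamma variables of shape $n$, with mean $\Gamma(n+\frac12)/\Gamma(n)\geq\sqrt{n-1/2}$. We evaluate this matrix on the unit vector that is uniform on the first $\ell=\lceil\sqrt a\,\rceil\leq2\sqrt a$ coordinates. This gives
\begin{equation}
\begin{split}
\E\|G\|&\geq\sqrt{b-\ell}+(1-1/\ell)\sqrt{a-\ell}\\
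&\geq\sqrt a+\sqrt b-\frac{2\ell}{\sqrt a}-\frac{\sqrt a}{\ell}\geq\sqrt a+\sqrt b-5,
\end{split}
\end{equation}
as required.

Both $\sqrt m$ and $\sqrt{m-1}$ differ from $\sqrt{k/d}$ by at most one. In terms of
\begin{equation}
x=\frac{\sqrt M-d-\sqrt k}{\sqrt d},
\end{equation}
Eqs.~\eqref{sandwich}, \eqref{hm}, \eqref{depois} and~\eqref{tails} combine into the finite-size bounds
\begin{align}
\Fd&\geq1-4e^{-(x-1)^2}&&\text{if }x\geq1,\label{direct}\\
\Fp&\leq2e^{-(x+6)^2}&&\text{if }x\leq-6,\ k>d.\label{converse}
\end{align}

\subsection{The threshold}

The variable $x$ vanishes at $M_*=(d+\sqrt k)^2$, that is, when the number of calls equals
\begin{equation}
N_*=d^2+2d\sqrt k .
\end{equation}
In general $x=(N-N_*)/[\sqrt d(\sqrt M+\sqrt{M_*})]$. Using $N_*\geq d\sqrt{M_*}$ and $M\leq M_*\max(1,N/N_*)$, we get
\begin{equation}
|x|\geq\frac{\sqrt d\;|N/N_*-1|}{1+\max(1,\sqrt{N/N_*})} .
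\end{equation}

Let $d\to\infty$ with $N/N_*\to\nu$, and let $k$ depend on $d$ in any way. If $\nu>1$, then $x\to\infty$ and Eq.~\eqref{direct} applies. If $\nu<1$ and $k>d$, then $x\to-\infty$ and Eq.~\eqref{converse} applies. If $\nu<1$ and $k\leq d$, then $B/d\to\nu$ in probability, and $g(B)\leq\min(1,B/d)^k$ tends to zero as soon as $k\to\infty$. Together with Eq.~\eqref{fixedk}, this proves
\begin{equation}\label{threshold}
\lim\Fd=\lim\Fp=
\begin{cases}
1,&\nu>1,\\
\nu^k,&\nu\leq1,\ k\text{ fixed},\\
0,&\nu<1,\ k\to\infty .
\end{cases}
\end{equation}
Replication with vanishing error thus takes $N_*$ calls to leading order. For example, doubling the number of uses ($k=N$) becomes possible at $N\simeq(3+2\sqrt2)d^2$.

\section{Discussion}

\subsection{Deterministic vs probabilistic replication}
\label{sec:gap}

For phase gates, postselection always helps. Let $q_r$ be the sum, and $\hat p_r$ the maximum, of the $p_n$ with $n\equiv r$. Then $Z_r\leq\hat p_rq_r$, and the Cauchy--Schwarz inequality gives
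\begin{equation}\label{compare}
\Fd^{\rm ph}\leq\Big(\sum_r\sqrt{\hat p_rq_r}\Big)^2\leq\sum_r\hat p_r=\Fp^{\rm ph}.
\end{equation}
Equality would require that, within $[0,M]$, the $p_n$ are constant on each residue class and all classes have the same size. The first condition gives $p_0=p_L$, so $L=M$. The classes $r=0$ and $r=1$ then have sizes two and one. The inequality is therefore strict for all $M>N\geq1$.

Both fidelities tend to one when $M=o(N^2)$, and in that regime the asymptotic equivalence stated in Ref.~\cite{SSD15} is correct. It fails beyond that regime. If $N/\sqrt M\to\tau\in(0,\infty)$, the local limit theorem gives $\Fp^{\rm ph}\to\mathrm{erf}(\tau/\sqrt2)$ and
\begin{equation}
\Fd^{\rm ph}\to\frac2\pi\bigg[\int_0^\tau\! dy\,\Big(\sum_{j\in\mathbb Z}e^{-4(y+j\tau)^2}\Big)^{1/2}\bigg]^2 .
\end{equation}
The Gaussian approximation is justified because $\sum_r\sqrt{Z_r}$ is a norm of the sequence $p$, bounded by its $\ell^1$ norm. The second limit is strictly smaller than the first, by the integral form of Eq.~\eqref{compare}.

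If $N=o(\sqrt M)$, unimodality of $p_n$ implies that the $Z_r$ differ by $O(1/M)$, while their sum is $4^{-M}\binom{2M}{M}\simeq1/\sqrt{\pi M}$. Hence
\begin{equation}
\Fd^{\rm ph}\simeq\frac{N+1}{\sqrt{\pi M}}\simeq\frac{\Fp^{\rm ph}}{\sqrt2}.
\end{equation}

For arbitrary gates, Eq.~\eqref{sandwich} shows that postselection can at most halve the error $1-F$. The optimal probabilistic protocol also succeeds often, with a probability equal to its fidelity. For super-replication of states that probability is exponentially small~\cite{CYY13}.

\subsection{Shape of the transition}

Known limit theorems describe how $\Fp$ passes from zero to one. Fix $d$ first, and let $\alpha$ be the shape of $w$. As $M\to\infty$, the numbers $(\alpha_i-M/d)/\sqrt{M/d}$ converge in law to the eigenvalues of a traceless Hermitian matrix $H$ with density proportional to $e^{-\tr H^2/2}$~\cite{Johansson01,Kuperberg02}. Since $h_m(M)=\Pr[\alpha_d\geq m]$, Eq.~\eqref{hm} gives, for $N/\sqrt M\to\tau$,
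\begin{equation}
\Fp\to\Pr\big[\lambda_{\min}(H)\geq-\tau/\sqrt d\,\big].
\end{equation}
This replaces the error function of the phase-gate problem.

Next let $d\to\infty$ with $k/d^2$ tending to a finite positive constant, and put $\delta=\frac12(d^{-1/2}+m^{-1/2})^{1/3}$. The law of $(\|G\|-\sqrt d-\sqrt m)/\delta$ converges to the Tracy--Widom distribution $F_2$~\cite{Johansson00}. The Poisson fluctuations in Eq.~\eqref{wishart} and the rounding of $m$ in Eq.~\eqref{hm} shift $x$ by $O(d^{-1/2})$, which is negligible next to $\delta\sim d^{-1/6}$. By monotonicity of $h_m$, we get $\Fp\to F_2(z)$ whenever $x/\delta\to z$.

\subsection{Replication vs estimation}

Estimating a gate to diamond distance $\varepsilon$ takes $\Theta(d^2/\varepsilon)$ calls~\cite{Haah23}. By Eq.~\eqref{fixedk}, one extra use is therefore as expensive, up to a constant, as learning the gate to constant accuracy. The two tasks then separate. Reaching the accuracy $\varepsilon\sim M^{-1/2}$, at which an estimate can stand in for $M$ parallel uses, takes of order $d^2\sqrt M$ calls. Coherent replication needs only $N_*=2d\sqrt{M_*}-d^2$, which is smaller by a factor of order $d$.

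\section{Conclusion}

We have strengthened the no-signaling bound on gate replication in two ways. Forbidding signals to the holder of the reference system captures determinism, and gives the exact deterministic fidelity for phase gates. For arbitrary gates the optimal probabilistic fidelity is the probability that a random word contains enough countdowns. This fixes the cost of $k$ extra uses at $d^2+2d\sqrt k$ calls in large dimension.

Two questions remain. For arbitrary gates we have not found a closed form for the deterministic fidelity. At fixed $d$, and inside the transition window, we only locate it between $\Fp^2$ and $\Fp$. In addition, our bound for arbitrary gates relies on complete positivity through Eq.~\eqref{kraus}. We do not know whether a single communication scenario suffices, as it does for phase gates.

\begin{thebibliography}{99}
\bibitem{Gisin98} N. Gisin, Phys. Lett. A \textbf{242}, 1 (1998).
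\bibitem{Simon01} C. Simon, V. Bu\v zek, and N. Gisin, Phys. Rev. Lett. \textbf{87}, 170405 (2001).
\bibitem{CYY13} G. Chiribella, Y. Yang, and A. C.-C. Yao, Nat. Commun. \textbf{4}, 2915 (2013).
\bibitem{DSS15} W. D\"ur, P. Sekatski, and M. Skotiniotis, Phys. Rev. Lett. \textbf{114}, 120503 (2015).
\bibitem{CYH15} G. Chiribella, Y. Yang, and C. Huang, Phys. Rev. Lett. \textbf{114}, 120504 (2015).
\bibitem{CY16} G. Chiribella and Y. Yang, \emph{Quantum superreplication of states and gates}, arXiv:1512.05839.
\bibitem{SSD15} P. Sekatski, M. Skotiniotis, and W. D\"ur, \emph{No-signaling bounds for quantum cloning and metrology}, arXiv:1412.3361.
\bibitem{CDP08} G. Chiribella, G. M. D'Ariano, and P. Perinotti, Phys. Rev. Lett. \textbf{101}, 180504 (2008).
\bibitem{Bisio14} A. Bisio, G. M. D'Ariano, P. Perinotti, and M. Sedl\'ak, \emph{Optimal processing of reversible quantum channels}, arXiv:1308.3254.
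\bibitem{Sekatski25} P. Sekatski, Y. Guryanova, N. B. T. Kothakonda, and M. Skotiniotis, \emph{Cloning quantum channels}, arXiv:2509.08059.
\bibitem{AQS26} R. Adhikari, M. T. Quintino, and M. Studzi\'nski, \emph{Optimal quantum circuits for multi-copy unitary complex conjugation}, arXiv:2612.18264.
\bibitem{Werner98} R. F. Werner, Phys. Rev. A \textbf{58}, 1827 (1998).
\bibitem{Mixed26} S. Jeon, V. Sohn, and C. Oh, arXiv:2608.24484; M. Fanizza, D. Grinko, T. Scharnhorst, and J. Spilecki, arXiv:2608.27298.
\bibitem{HJW93} L. P. Hughston, R. Jozsa, and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{BG15} A. Bufetov and V. Gorin, \emph{Stochastic monotonicity in Young graph and Thoma theorem}, arXiv:1411.3307.
\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed. (Oxford University Press, 1995).
\bibitem{CY14} G. Chiribella and Y. Yang, New J. Phys. \textbf{16}, 063005 (2014).
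\bibitem{Fulton} W. Fulton, \emph{Young Tableaux} (Cambridge University Press, 1997).
\bibitem{Greene74} C. Greene, Adv. Math. \textbf{14}, 254 (1974).
\bibitem{OConnell03} N. O'Connell, \emph{A path-transformation for random walks and the Robinson--Schensted correspondence}, arXiv:math/0203177.
\bibitem{Johansson00} K. Johansson, Commun. Math. Phys. \textbf{209}, 437 (2000).
\bibitem{Choi94} K. P. Choi, Proc. Amer. Math. Soc. \textbf{121}, 245 (1994).
\bibitem{AS17} G. Aubrun and S. J. Szarek, \emph{Alice and Bob Meet Banach} (American Mathematical Society, 2017).
\bibitem{DE02} I. Dumitriu and A. Edelman, J. Math. Phys. \textbf{43}, 5830 (2002).
\bibitem{Johansson01} K. Johansson, Ann. of Math. \textbf{153}, 259 (2001).
\bibitem{Kuperberg02} G. Kuperberg, Methods Appl. Anal. \textbf{9}, 99 (2002).
\bibitem{Haah23} J. Haah, R. Kothari, R. O'Donnell, and E. Tang, \emph{Query-optimal estimation of unitary channels in diamond distance}, in Proc. 64th IEEE FOCS (2023).
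\end{thebibliography}

\end{document}
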